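\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{LMA}[THM]{Lemma}
\numberwithin{THM}{section}
\numberwithin{equation}{section}

\newcommand\ux[3]{{#1}_{#2}^{(#3)}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand\opn[1]{\operatorname{#1}}

\begin{document}
\title{The Rate of Convergence of BFGS and Block BFGS Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{90C53, 90C25}

\begin{abstract}
We study Block BFGS with Armijo-Wolfe line searches, under the assumptions for which Gao and Goldfarb proved superlinear convergence along a subsequence of steps. We show that the error after $k$ blocks in dimension $n$ is at most $2^{-(1-o(1))k^2/(2n-2)}$. The same holds for classical BFGS, where the best previous bound was $\exp(-\Omega(k\log k))$. For that method we also give a global non-asymptotic bound, and show that the asymptotic exponent is optimal for $n=2$ and within a factor $1.17$ of optimal for every $n$. Blocks of two or more steps do much better: if filtering is mild or absent, the convergence is multi-step quadratic. We also find the sharp filtering threshold below which all steps converge $Q$-superlinearly.
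\end{abstract}
\maketitle

\section{Introduction}

A quasi-Newton method minimizes $f:\RR^n\to\RR$ by searching along $-B_k^{-1}\nabla f(x_k)$, where the matrix $B_k$ accumulates information about the Hessian. Classical BFGS corrects $B_k$ along one direction at a time. Updates along several directions were studied by Schnabel \cite{SCH} and by Gower, Goldfarb, and Richt\'arik \cite{GGR}. The \emph{Block BFGS} method of Gao and Goldfarb \cite{GG} takes $q$ steps with one matrix, discards nearly dependent steps by a filter with threshold $\tau$, and then makes the matrix agree with the Hessian on the remaining steps. Their main theorem \cite[Theorem 5.1]{GG} says that the ratio of successive errors tends to zero along the steps that pass the filter. It gives no rate, and hence no advantage over classical BFGS. They also suggest that the conclusion is likely to hold for all steps.

Explicit rates for classical BFGS have been found since then. Rodomanov and Nesterov \cite{RN} and Jin and Mokhtari \cite{JM} proved local bounds of the form $\exp(-\Omega(k\log k))$. Global bounds of that form with inexact line searches are due to Jin, Jiang, and Mokhtari \cite{JJM} and to Rodomanov \cite{ROD}. To our knowledge these are the best available; see \cite[Table 1]{KMT}. The faster rate $\exp(-\Omega(k^2))$ has been obtained by changing the method, so that it updates along greedy or random directions \cite{RNG,LYZ}, or along random blocks \cite{LCL}. Kumada, Marumo, and Takeda \cite{KMT} obtain a doubly exponential rate by computing exact extreme eigenvectors of $B_k^{-1}\nabla^2f(x_{k+1})$.

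Multi-step quadratic convergence, which also gives a doubly exponential rate, is classical for variable metric methods with \emph{exact} line searches \cite{BUR} and for Broyden's method for equations \cite{GAY}. For quadratic functions, Ansari-\"Onnestam and Forsgren \cite{AF} showed that curvature information along two suitable directions can take the place of an exact line search.

In this paper we keep the algorithm, line search, and assumptions of \cite{GG}, and prove three things.

First, for every block size and every threshold allowed in \cite{GG}, and also for classical BFGS,
$$\limsup_{k\to\infty}\frac{\log\|x_k-x_\ast\|}{k^2}\le-\frac{\log 2}{2(n-1)}.$$
For classical BFGS on a strongly convex function with Lipschitz Hessian, the optimality gap after $k\ge k_0$ steps has been multiplied by at most $\exp(-(k-k_0)^2/(2n))$. Up to a constant factor, $k_0$ is $n$ plus the starting moment in \cite{JJM}. Thus the ordinary secant update already has the type of rate for which greedy and random updates were designed. In each dimension we exhibit a run of BFGS for which the limit above is greater than $-\log(9/4)/(2(n-1))$. Both the power $k^2$ and the factor $1/n$ are therefore correct.

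Second, blocks overcome this lower bound. If $q\ge2$ and dependent steps are not filtered, the error is squared, up to a constant, within $q\lceil (n-1)/(q-1)\rceil+1$ steps. The filtered method also converges multi-step quadratically when $\tau$ is below an explicit bound. No independence assumption is made on the steps.

Third, we answer the question about discarded steps. Below an explicit threshold for $\tau$, all steps eventually have step size one and converge $Q$-superlinearly. Above it, both statements can fail.

Sections~\ref{sec:PRELIM} and~\ref{sec:ALGOS} fix the notation and the methods, and Section~\ref{sec:CONV} proves convergence. Section~\ref{sec:ALL} treats discarded steps. The rate with exponent $k^2$ and its lower bound are in Sections~\ref{sec:RATE} and~\ref{sec:LOWER}. Section~\ref{sec:QUAD} proves multi-step quadratic convergence.

\section{Preliminaries}\label{sec:PRELIM}

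Let $n\ge2$, $g=\nabla f$, and $G=\nabla^2f$. We use $\|\cdot\|$ for the Euclidean and operator norms and $\|\cdot\|_F$ for the Frobenius norm. The singular values of an $n\times n$ matrix are $\sigma_1\ge\dots\ge\sigma_n$, and $\sigma_j=0$ for $j>n$. All projections are orthogonal. Standard matrix facts, such as the inequalities of Weyl and Hadamard, are in \cite{HJ}.

Fix $0<\alpha<\frac12$ and $\alpha<\beta<1$. A step size $\lambda>0$ is \emph{admissible} at $x$ along $d$ if
\begin{equation}\label{eq:AW}
f(x+\lambda d)\le f(x)+\alpha\lambda g(x)^Td,\qquad g(x+\lambda d)^Td\ge\beta g(x)^Td.
\end{equation}
The line search returns $1$ if $1$ is admissible, and an arbitrary admissible value otherwise. The following is Assumption 2 of \cite{GG}. It is in force throughout.

\medskip
\noindent\textbf{Assumption 1}
\begin{enumerate}
\item $f$ is convex and twice differentiable, and $G\preceq MI$ on $\Omega=\{x:f(x)\le f(x_1)\}$.
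\item There is a minimizer $x_\ast$ at which $G_\ast=G(x_\ast)$ is positive definite.
\item $G$ is Lipschitz near $x_\ast$.
\end{enumerate}
We write $f_\ast=f(x_\ast)$, and $m_\ast$ for the least eigenvalue of $G_\ast$. A run that reaches $x_\ast$ stops, so in proving upper bounds we consider only runs that do not.

\section{Block quasi-Newton Methods}\label{sec:ALGOS}

\subsection{The methods}
The initial point $x_1$ and matrix $B_1\succ0$ are arbitrary. Put $H_k=B_k^{-1}$. Block $k$ starts at $\ux xk1=x_k$ and computes, for $i=1,\dots,q$,
$$\ux dki=-H_k\ux gki,\qquad \ux ski=\ux\lambda ki\ux dki,\qquad \ux xk{i+1}=\ux xki+\ux ski,$$
where $\ux gki=g(\ux xki)$ and $\ux\lambda ki$ comes from the line search. We set $x_{k+1}=\ux xk{q+1}$ and $g_k=g(x_k)$. The method then chooses a matrix $G_k$ and a subspace $\cD_k$. If the columns of $D$ are a basis of $\cD_k$, the update is
\begin{equation}\label{eq:B}
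B_{k+1}=B_k-B_kD(D^TB_kD)^{-1}D^TB_k+G_kD(D^TG_kD)^{-1}D^TG_k.
\end{equation}
Equivalently, with $A=D^TG_kD$,
\begin{equation}\label{eq:H}
H_{k+1}=DA^{-1}D^T+(I-DA^{-1}D^TG_k)H_k(I-G_kDA^{-1}D^T).
\end{equation}
The result is independent of the basis and is positive definite when $A\succ0$ \cite[Section 3]{GG}. If $\cD_k=\{0\}$, then $B_{k+1}=B_k$. We consider three methods.
\begin{enumerate}
\item \emph{Filtered Block BFGS}, which is Algorithm 1 of \cite{GG}. Here $G_k=G(x_{k+1})$. The steps are examined in order. A step $s$ is kept if its squared $G_k$-distance from the span of the steps already kept is at least $\tau\|s\|^2$. The kept steps span $\cD_k$.
\item \emph{Unfiltered Block BFGS}. Here $G_k=G(x_{k+1})$ and $\cD_k$ is the span of all $q$ steps. As a safeguard, the update is skipped unless $v^TG_kv\ge\tau\|v\|^2$ on this span. If $f$ is strongly convex on $\Omega$ and $\tau$ is small, the safeguard never acts, and this is the variant called B-BFGS1 in \cite{GG}.
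\item \emph{Classical BFGS}. Here $q=1$, $\cD_k$ is spanned by the step $s$, and $G_k=\int_0^1G(x_k+ts)\,dt$, so that $G_ks=g_{k+1}-g_k$.
\end{enumerate}
As in \cite[Section 5]{GG}, we assume that $\tau>0$ and that $G\succeq\tau I$ near $x_\ast$.

\subsection{Normalization}
Theorems are stated in the original coordinates. In lemmas and proofs we use the coordinates $G_\ast^{1/2}(x-x_\ast)$ and subtract $f_\ast$, so that
$$x_\ast=0,\qquad f_\ast=0,\qquad G_\ast=I.$$
In these coordinates, let $D_k$ be an orthonormal basis of $\cD_k$, and define
$$P_k=D_kD_k^T,\qquad Q_k=I-P_k,\qquad E_k=H_k-I,\qquad \omega_k=\|(B_k-I)P_k\|.$$
The steps and updates are invariant under the change of variables. The tests involving $\tau$ are not, and we use only the following consequences of them.
\begin{enumerate}
\item[(T1)] In both block methods, $\det(D_k^TG_kD_k)$ is bounded away from zero over all updates.
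\item[(T2)] If $x_{k+1}$ is near $0$, then $\ux sk1\in\cD_k$. In particular, the update is not skipped.
\item[(T3)] As $x_{k+1}\to0$, every discarded step $s$ satisfies $\|Q_ks\|^2\le(\tau/m_\ast+o(1))\|s\|^2$.
\end{enumerate}
For (T1), note that $\det(D^TG_kD)/\det(D^TD)\ge\tau^{\dim\cD_k}$ in the original coordinates (by Hadamard's inequality in the filtered case), and that the change of variables alters this ratio by a bounded factor. The other two follow directly from the tests.

Let $r(x)=\sqrt{2(f(x)-f_\ast)}$. By Assumption 1, there are $L\ge0$ and a level set $\Omega'$ with $0$ in its interior such that
\begin{equation}\label{eq:L}
(1+Lr(x))^{-1}I\preceq G(x)\preceq(1+Lr(x))I\qquad(x\in\Omega').
\end{equation}
If in the original coordinates $G\succeq mI$ and $G$ is $\mu$-Lipschitz everywhere, then $\|G(x)-G_\ast\|\le\mu r(x)/\sqrt m$, so we may take $\Omega'=\RR^n$ and $L=\mu m^{-3/2}$. Put $r_k=r(x_k)$ and $\epsilon_k=Lr_k$; these sequences are non-increasing. Integrating \eqref{eq:L} shows that if $x\in\Omega'$ and $Lr(x)\le\epsilon$, then
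\begin{equation}\label{eq:COMP}
\|g(x)-x\|\le\epsilon\|x\|,\qquad \frac{\|g(x)\|}{\|x\|},\ \frac{r(x)^2}{\|x\|^2}\in\Big[\frac1{1+\epsilon},1+\epsilon\Big].
\end{equation}
Likewise, for $x_k\in\Omega'$,
\begin{equation}\label{eq:GRAD}
\|\ux gk{i+1}-(I-\ux\lambda kiH_k)\ux gki\|\le\epsilon_k\|\ux ski\|.
\end{equation}

\section{Convergence}\label{sec:CONV}

In this section we establish the basic estimates for all three methods. The argument is the block form of that of Byrd and Nocedal \cite{BN}, and uses their potential $\Psi(B)=\opn{Tr}(B-I)-\log\det B\ge0$. For the filtered method, the next theorem is essentially contained in \cite{GG}.

\begin{THM}\label{CONV}
For each of the three methods, $\sum_kr_k<\infty$ and $\omega_k\to0$. The matrices $B_k$, $H_k$ and the step sizes are bounded.
\end{THM}

For $B\succeq0$ with $A=D_k^TBD_k\succ0$, define
\begin{align*}
\chi_k(B)&=\opn{Tr}(BD_kA^{-1}D_k^TB)-\log\det A-\dim\cD_k\\
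&=\Psi(A)+\|Q_kBD_kA^{-1/2}\|_F^2.
\end{align*}
We abbreviate $\chi_k(B_k)$ to $\chi_k$, and set $\chi_k(\cdot)=0$ if the update is skipped.

\begin{LMA}\label{PSI}
We have $\Psi(B_{k+1})=\Psi(B_k)-\chi_k+\chi_k(G_k)$ and $\omega_k\le3\sqrt{\chi_k}+2\chi_k$. If $x_k\in\Omega'$, then $\chi_k(G_k)\le2q\epsilon_k$.
\end{LMA}
\begin{proof}
Take the trace in \eqref{eq:B}, and use the formula
$$\det B_{k+1}=\det B_k\,\frac{\det(D_k^TG_kD_k)}{\det(D_k^TB_kD_k)}$$
of \cite[Lemma 4.8]{GG}. This gives the identity. Let $A=D_k^TB_kD_k$. Since $a-1-\log a\ge(\sqrt a-1)^2$, we have $\|A^{1/2}-I\|\le\sqrt{\chi_k}$. Hence
$$\omega_k\le\|A-I\|+\|Q_kB_kD_k\|\le(2\sqrt{\chi_k}+\chi_k)+\sqrt{\chi_k}(1+\sqrt{\chi_k}).$$
The trace in $\chi_k(G_k)$ is at most $\|G_k\|\dim\cD_k$, so the last claim follows from \eqref{eq:L}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{CONV}]
The set $\Omega$ is compact, because $f$ is convex with a unique minimizer. Thus $\|g\|^2/f$ is bounded away from zero on $\Omega\setminus\{0\}$. By \eqref{eq:AW} and the Lipschitz continuity of $g$, a step at angle $\vartheta$ to $-g$ decreases $f$ by at least a constant times $\|g\|^2\cos^2\vartheta$. It therefore multiplies $f$ by at most $1-c\cos^2\vartheta$, for a fixed $c>0$.

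For the block methods, (T1) gives $\chi_k(G_k)\le C$ for some $C$. By Lemma~\ref{PSI}, for every $j$ at least half of the first $j$ updates have $\chi_k\le2(C+\Psi(B_1))$. For these updates, $B_kD_k$ and $(D_k^TB_kD_k)^{-1}$ are uniformly bounded. Hence $\cos\vartheta=s^TB_ks/(\|s\|\|B_ks\|)$ is bounded away from zero for their steps $s\in\cD_k$. If there are only finitely many updates, then $B_k$ is eventually constant, and $\cos\vartheta$ is bounded away from zero for all steps. In both cases $x_k\to0$. By (T2), all late blocks make an update, and so $r_k$ decays at least geometrically.

For classical BFGS, Powell's theorem \cite{POW} gives $\liminf\|g_k\|=0$ when $f$ is convex, bounded below, and has bounded Hessian on $\Omega$. So $x_k\to0$, the numbers $\chi_k(G_k)$ are bounded, and the same argument gives geometric decay.

Now $\sum\epsilon_k<\infty$. Lemma~\ref{PSI} shows that $\Psi(B_k)$ is bounded and $\sum\chi_k<\infty$. Thus $B_k$ and $H_k$ are bounded and $\omega_k\to0$. Finally, the first condition in \eqref{eq:AW} gives $\ux\lambda ki\le2(1+\epsilon_k)\|B_k\|$ once $x_k\in\Omega'$.
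\end{proof}

We record two more facts. The first says that an update nearly compresses $E_k$ to $\cD_k^\perp$. The second is a quantitative form of the Dennis-Mor\'e criterion \cite{DM}.

\begin{LMA}\label{COMPRESS}
Write $E_{k+1}=Q_kE_kQ_k+F_k$. If $x_k\in\Omega'$ and $\epsilon_k\le1$, then $\|F_k\|\le9\max\{1,\|H_k\|\}\epsilon_k$. For the two block methods, this bound holds with $\epsilon_{k+1}$ in place of $\epsilon_k$.
\end{LMA}
\begin{proof}
Let $A=D_k^TG_kD_k$ and $V=Q_k(G_k-I)D_kA^{-1}D_k^T$. Then \eqref{eq:H} reads
$$H_{k+1}=D_kA^{-1}D_k^T+(Q_k-V)^TH_k(Q_k-V).$$
By \eqref{eq:L}, $\|A^{-1}-I\|\le\epsilon_k$ and $\|V\|\le2\epsilon_k$. Expanding gives the bound. For the block methods, $G_k$ is evaluated at $x_{k+1}$.
\end{proof}

\begin{LMA}\label{UNIT}
There is $\bar\omega\in(0,\frac1{200}]$, depending only on $\alpha,\beta$, with the following property. If $\omega\le\bar\omega$, $x\in\Omega'$, $Lr(x)\le\omega$, and $\|g(x)+d\|\le\omega\|d\|$, then the step size $1$ is admissible, $\|x+d\|\le3\omega\|x\|$, and $r(x+d)\le r(x)/4$.
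\end{LMA}
\begin{proof}
By \eqref{eq:COMP}, $\|x+d\|\le\omega(\|x\|+\|d\|)\le\omega(2\|x\|+\|x+d\|)$, so $\|x+d\|\le3\omega\|x\|$. Also by \eqref{eq:COMP}, the level set of $x$ contains the ball of radius $\|x\|/(1+\omega)$ about $0$, and hence contains $x+d$. Thus $r(x+d)\le3\omega(1+\omega)r(x)$. After division by $\|x\|^2$, the quantities $f(x+d)-f(x)$, $g(x)^Td$, and $g(x+d)^Td$ equal $-\frac12+O(\omega)$, $-1+O(\omega)$, and $O(\omega)$, with absolute constants. This gives \eqref{eq:AW} for small $\omega$.
\end{proof}

For $d=-H_kg$ we have $g+d=(I-B_k)d=-E_kg$. Since $\omega_k\to0$, Lemma~\ref{UNIT} applies to every step in $\cD_k$, with $\omega\to0$. This recovers \cite[Theorem 5.1]{GG} and shows that $r_{k+1}/r_k\to0$.

\section{Superlinear Convergence of All Steps}\label{sec:ALL}

In this section we decide what happens to the discarded steps. Define
$$w_\ast=\frac{\min\{\beta,1-2\alpha\}}{\beta+1-2\alpha}.$$
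The values $\alpha=0.1$, $\beta=0.75$ used in \cite{GG} give $w_\ast\approx0.48$.

\begin{THM}\label{ALL}
For the unfiltered method, and for the filtered method with $\tau<w_\ast m_\ast$, all step sizes are eventually $1$ and
$$\lim_{k\to\infty}\ \max_{1\le i\le q}\frac{\|\ux xk{i+1}-x_\ast\|}{\|\ux xki-x_\ast\|}=0.$$
\end{THM}

\begin{THM}\label{COUNTER}
Let $n=q=2$ and $w_\ast<\tau<1$. There are a $C^\infty$ function satisfying Assumption 1, with $G_\ast=I$ and $G\succeq\tau I$ everywhere, and a run of the filtered method in which the step size $1$ is inadmissible at every second step. The error ratios of these steps have a positive limit.
\end{THM}

Both proofs use the following observation. If $G\equiv I$, $g=-Bd$, and $b=d^TBd/\|d\|^2$, then \eqref{eq:AW} is equivalent to
\begin{equation}\label{eq:INTERVAL}
\lambda/b-1\in[-\beta,\,1-2\alpha].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{ALL}]
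For the unfiltered method every late step lies in $\cD_k$, so consider the filtered method. By Lemma~\ref{UNIT}, it suffices to prove
\begin{equation}\label{eq:GOOD}
\|E_k\ux gki\|=o(\|\ux gki\|).
\end{equation}
We use downward induction on $i$, starting at $q+1$. Since the first step is kept, $\|E_{k+1}g_{k+1}\|=o(\|g_{k+1}\|)$. Also $\|E_kP_k\|\le\|H_k\|\omega_k\to0$, so $E_{k+1}-E_k\to0$ by Lemma~\ref{COMPRESS}. This proves \eqref{eq:GOOD} for $i=q+1$.

Suppose that \eqref{eq:GOOD} holds for $i+1$ but not for $i$. Pass to a subsequence along which $B_k\to B=H^{-1}$, $\ux\lambda ki\to\lambda$, and $\ux ski/\|\ux ski\|\to u$, with $Bu\ne u$. By \eqref{eq:GRAD} and the induction hypothesis, $(H-I)(I-\lambda H)Bu=0$. Since $B$ is symmetric, it follows that $\lambda\ne1$ and that $u$ lies in the sum of the eigenspaces of $B$ for $1$ and $\lambda$. Let $w$ be the squared norm of its component in the second eigenspace.

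Because $Bu\ne u$ and $\omega_k\to0$, the step is discarded for all large $k$ in the subsequence. Every limit point of $P_ku$ lies in $\ker(B-I)$. Hence (T3) gives $w\le\tau/m_\ast<w_\ast$.

Put $b=u^TBu=1-w+w\lambda$, $X=1/b-1$, and $Y=\lambda/b-1$. Then
\begin{equation}\label{eq:XY}
(1-w)X+wY=0.
\end{equation}
Along the subsequence, $\ux\lambda ki$ is admissible and, eventually, $1$ is not. Passing to the limit as in \eqref{eq:INTERVAL}, we get $Y\in[-\beta,1-2\alpha]$ and $X\notin(-\beta,1-2\alpha)$. If $X\le-\beta$, then \eqref{eq:XY} gives $(1-w)\beta\le w(1-2\alpha)$. If $X\ge1-2\alpha$, it gives $(1-w)(1-2\alpha)\le w\beta$. In both cases $w\ge w_\ast$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{COUNTER}]
Fix $w\in(w_\ast,\tau)$. Choose $X>-1$ slightly below $-\beta$ if $\beta\le1-2\alpha$, and slightly above $1-2\alpha$ otherwise. Then the number $Y$ defined by \eqref{eq:XY} lies in $(-\beta,1-2\alpha)$. Put
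$$b=\frac1{1+X},\quad\lambda=(1+Y)b\ne1,\quad B=\opn{Diag}(1,\lambda),\quad u=(\sqrt{1-w},\sqrt w),\quad z=Bu.$$
By \eqref{eq:XY}, $u^TBu=b$. Let $t_0>0$ be small and $t_{k+1}=\exp(-1/t_k)$. For $k\ge1$, prescribe the points and gradients
\begin{align*}
\ux xk1&=((1-\lambda)t_{k-1}z_1,\ t_kz_2),&\ux gk1&=\ux xk1-t_kz,\\
\ux xk2&=t_kz,&\ux gk2&=\ux xk2-(0,t_{k+1}z_2).
\end{align*}
We interpolate them with disjoint bumps, a device also used for BFGS in \cite{LLW}. For a small fixed $c>0$ and all small $t_0$, the balls of radius $c\|x\|$ about the prescribed points $x$ are disjoint. Let $\varphi$ be smooth, supported in the unit ball, and equal to $1$ near $0$. Writing $g_x$ for the gradient prescribed at $x$, define
$$f(y)=\tfrac12\|y\|^2+\sum_x\varphi\Big(\frac{y-x}{c\|x\|}\Big)(g_x-x)^T(y-x).$$
The derivatives of order $j$ of a summand are $O(\|g_x-x\|\|x\|^{1-j})$, and $\|g_x-x\|$ decays faster than every power of $\|x\|$. So $f$ is $C^\infty$, $g(0)=0$, $G(0)=I$, and $\sup\|G-I\|\to0$ as $t_0\to0$. At each prescribed point, $g(x)=g_x$ and $G(x)=I$.

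Suppose $B_k=B$ and $t_0$ is small. The first direction is $\ux xk2-\ux xk1$, which lies on the first coordinate axis, and Lemma~\ref{UNIT} gives step size $1$. The second direction $d$ satisfies $\ux xk2+\lambda d=\ux x{k+1}1$, and $d/\|d\|$ is uniformly close to $-u$. Our inequalities for $X$ and $Y$ are strict, so by \eqref{eq:INTERVAL} the value $1$ is inadmissible and $\lambda$ is admissible. Let the line search return $\lambda$. The squared sine of the angle between the two steps is at most $w<\tau$, so only the first is kept, and \eqref{eq:B} gives $B_{k+1}=B$. Thus the run with $B_1=B$ visits the prescribed points, and $\|\ux x{k+1}1\|/\|\ux xk2\|\to|1-\lambda|z_1/\|z\|>0$.
\end{proof}

\section{The Rate of Superlinear Convergence}\label{sec:RATE}

In this section we prove the rate with exponent $k^2$. The first theorem needs no hypothesis beyond those of \cite[Theorem 5.1]{GG}.

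\begin{THM}\label{RATE}
For both block methods, with any $q\ge1$, and for classical BFGS,
$$\limsup_{k\to\infty}\frac{\log\|x_k-x_\ast\|}{k^2}\le-\frac{\log2}{2(n-1)}.$$
\end{THM}

\begin{THM}\label{EXPLICIT}
Suppose also that $G\succeq mI\succ0$ and $G$ is $\mu$-Lipschitz on $\RR^n$. Consider classical BFGS, or Block BFGS with $q=1$ and $\tau\le m$. Let
$$\epsilon_k=\mu m^{-3/2}\sqrt{2(f(x_k)-f_\ast)},\qquad K=\Psi(G_\ast^{-1/2}B_1G_\ast^{-1/2})+2\sum_{k\ge1}\epsilon_k.$$
There is a constant $C$, depending only on $\alpha,\beta$, such that for all $k\ge k_0=C(n+K)$,
$$f(x_{k+1})-f_\ast\le\exp\Big(-\frac{(k-k_0)^2}{2n}\Big)\,(f(x_1)-f_\ast).$$
\end{THM}

The sum in $K$ is bounded in terms of the initial data in the remarks ending this section.

A bounded potential such as $\Psi$ gives $\sum\omega_k^2<\infty$, which allows about $\delta^{-2}$ steps with error ratio above $\delta$. We reduce this count to $O(n\log(1/\delta))$ by using a different potential at each scale. For $t>0$ and real symmetric $E$, let
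$$\Phi_t(E)=\log|\det(I+\ii E/t)|=\frac12\sum_{j=1}^n\log\Big(1+\frac{\sigma_j(E)^2}{t^2}\Big),\qquad \ii=\sqrt{-1}.$$

\begin{LMA}\label{PHI}
Let $E,F$ be symmetric and let $Q$ be a projection.
\begin{enumerate}
\item $0\le\Phi_t(QEQ)\le\Phi_t(E)$.
\item $|\Phi_t(E+F)-\Phi_t(E)|\le n\|F\|/(2t)$.
\item If $Q\ne I$, $t\le1$, and $E=B^{-1}-I$ with $B\succ0$, then
$$\Phi_t(QEQ)\le(n-1)\log(1/t)+\Psi(B)+n.$$
\end{enumerate}
\end{LMA}
\begin{proof}
Part (1) follows from $\sigma_j(QEQ)\le\sigma_j(E)$. Part (2) follows from Weyl's inequality, since $\frac12\log(1+\sigma^2/t^2)$ has derivative at most $1/(2t)$. In (3), $QEQ$ has rank at most $n-1$, so $\Phi_t(QEQ)\le(n-1)\log(1/t)+\Phi_1(E)$. An eigenvalue $b$ of $B$ contributes at most $\max\{1,-\log b\}\le b-\log b$ to $\Phi_1(E)$.
\end{proof}

The matrix $R=(I+\ii E/t)^{-1}$ satisfies $R^T=R$, $\|R\|\le1$, and $\|RE\|\le t$. Let $D$ have real orthonormal columns, $P=DD^T$, and $Q=I-P$. Jacobi's identity for complementary minors and block inversion give
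\begin{align}
\det(I+\ii QEQ/t)&=\det(I+\ii E/t)\det(D^TRD),\label{eq:JACOBI}\\
(I+\ii QEQ/t)^{-1}&=P+R-RD(D^TRD)^{-1}D^TR.\label{eq:SCHUR}
\end{align}

One compression may hardly change $\Phi_t$. The key fact is that two compressions decrease it by a fixed amount if the second removes a vector on which $R$ is small.

\begin{LMA}\label{TWO}
With this notation, let $v$ be a real unit vector and $Q'$ a projection with $Q'v=0$. Then
$$\Phi_t(Q'QEQQ')\le\Phi_t(E)+\log\big(\tfrac14+3\|Rv\|\big).$$
\end{LMA}
\begin{proof}
By Lemma~\ref{PHI}(1) we may take $Q'=I-vv^T$. Put $\eta=\|Rv\|$, $c=\|Pv\|$, $s=\|Qv\|$, and
$$a=\det(D^TRD),\qquad a'=v^T(I+\ii QEQ/t)^{-1}v.$$
By \eqref{eq:JACOBI}, applied twice, we must show $|aa'|\le\frac14+3\eta$. By \eqref{eq:SCHUR}, the Schur determinant formula, and a row operation,
$$aa'=ac^2+\det([D,v]^TR[D,v])=ac^2+\det([D,Qv]^TR[D,v]).$$
If $\|U\|\le1$ and $V$ has columns $v_j$, Hadamard's inequality gives $|\det(U^TRV)|\le\prod_j\|Rv_j\|$. Hence $|aa'|\le|a|c^2+\eta$. This settles the case $c=0$. It also settles $c=1$, where we may take $v$ as a column of $D$ and get $|a|\le\eta$.

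Otherwise choose $D=[w,D']$ with $w=Pv/c$, and write $w=cv+sw'$ with $w'$ a unit vector orthogonal to $v$. The columns of $D'$ are orthogonal to $v$ and $w'$. The form $\Lambda(x,y)=\det([x,D']^TR[y,D'])$ is bilinear and symmetric, so
$$a=\Lambda(w,w)=c\Lambda(w,v)+sc\Lambda(w',v)+s^2\Lambda(w',w').$$
Hadamard's inequality now gives $|a|\le2\eta+s^2$. Therefore $|aa'|\le c^2s^2+3\eta\le\frac14+3\eta$.
\end{proof}

After dropping finitely many blocks and renumbering, we may assume that $x_k\in\Omega'$ and $\ux sk1\in\cD_k$ for all $k$. Under the hypotheses of Theorem~\ref{EXPLICIT}, nothing needs to be dropped. With $K=\Psi(B_1)+2q\sum\epsilon_k$, Lemma~\ref{PSI} gives
$$\Psi(B_k)\le K,\qquad\sum_k\chi_k\le K,\qquad\|H_k\|\le e^{K+1}.$$
Fix $\omega\in(0,\bar\omega]$, and call $k$ \emph{regular} if $\epsilon_k,\omega_k,\omega_{k+1}\le\omega$. Since $\omega_k>\omega$ forces $\chi_k>\omega^2/25$, at most $N_0=51K/\omega^2$ indices are irregular. For regular $k$, Lemma~\ref{UNIT} gives $\ux\lambda k1=1$ and $r_{k+1}\le r_k/4$.

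\begin{LMA}\label{RANGE}
Let $R_k=(I+\ii E_k/t)^{-1}$. There is $\Gamma\ge1$, independent of $k$ and $t$, such that $\|R_kg_{k+1}\|\le\Gamma(t+\epsilon_k)\|g_k\|$ for all regular $k$. If $q=1$, we may take $\Gamma=2$.
\end{LMA}
\begin{proof}
The first step has step size $1$ and norm at most $\|g_k\|/(1-\omega)$. By \eqref{eq:GRAD}, $\|\ux gk2+E_kg_k\|\le2\epsilon_k\|g_k\|$, and so $\|R_k\ux gk2\|\le(t+2\epsilon_k)\|g_k\|$. Each later step multiplies the gradient by the bounded matrix $I-\ux\lambda kiH_k$, which commutes with $R_k$, and adds an error $O(\epsilon_k\|g_k\|)$.
\end{proof}

\begin{LMA}\label{COUNT}
For $0<\delta<1$, let $N(\delta)$ be the number of indices $k$ with $r_{k+1}\ge\delta r_k$. Let $t=\omega\delta/\Gamma$ and $\ell=-\log(\frac14+18\omega)\ge1$. Let $j$ be the first index with $9ne^{K+1}(N_0+2)\epsilon_j\le t$. Then
$$N(\delta)\le j+N_0+\frac2\ell\big((n-1)\log(1/t)+K+n+1\big).$$
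\end{LMA}
\begin{proof}
Summing separately over irregular and regular indices gives $\sum_{k\ge j}\epsilon_k\le(N_0+2)\epsilon_j$. By Lemma~\ref{COMPRESS}, $\sum_{k\ge j}n\|F_k\|/t\le1$. By Lemma~\ref{PHI}(2),
\begin{equation}\label{eq:TELE}
\Phi_t(E_{k+2})\le\Phi_t(Q_{k+1}Q_kE_kQ_kQ_{k+1})+\frac n{2t}(\|F_k\|+\|F_{k+1}\|).
\end{equation}
The first term on the right is always at most $\Phi_t(E_k)$.

Suppose that $k>j$ is regular and $r_{k+1}\ge\delta r_k$. Then $\|g_{k+1}\|\ge\delta\|g_k\|/2$ by \eqref{eq:COMP}. Since $\epsilon_k\le t$, Lemma~\ref{RANGE} gives $\|R_kg_{k+1}\|\le4\omega\|g_{k+1}\|$. Let $v$ be the unit vector along $\ux s{k+1}1$. Then $Q_{k+1}v=0$, the vector $B_{k+1}v$ is parallel to $g_{k+1}$, and $\|B_{k+1}v-v\|\le\omega$. Hence $\|R_kv\|\le4\omega(1+\omega)+\omega\le6\omega$. By Lemma~\ref{TWO}, the first term on the right of \eqref{eq:TELE} is at most $\Phi_t(E_k)-\ell$.

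Let $N_1$ be the number of such $k$. Summing \eqref{eq:TELE} over $k>j$ and using $\Phi_t\ge0$, we get
$$\ell N_1\le\Phi_t(E_{j+1})+\Phi_t(E_{j+2})+1.$$
By Lemma~\ref{PHI}(2) and (3), each of these two potentials is at most $(n-1)\log(1/t)+K+n+\frac12$. Finally, $N(\delta)\le j+N_0+N_1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{RATE} and~\ref{EXPLICIT}]
If $N(\delta)\le a\log(1/\delta)+b$ for all $\delta\in(0,1)$, then for $k\ge b$,
\begin{equation}\label{eq:LAYER}
\log\frac{r_1}{r_{k+1}}=\int_0^\infty\#\{l\le k:r_{l+1}<e^{-y}r_l\}\,dy\ge\int_0^\infty(k-b-ay)_+\,dy=\frac{(k-b)^2}{2a}.
\end{equation}

Since $r_{k+1}/r_k\to0$, the index $j$ in Lemma~\ref{COUNT} is $o(\log(1/\delta))$ as $\delta\to0$. So \eqref{eq:LAYER} applies with $a=2(n-1)/\ell+\omega$ and some $b$. As $\omega\to0$, we have $\ell\to\log4$ and $a\to(n-1)/\log2$. This proves Theorem~\ref{RATE}.

For Theorem~\ref{EXPLICIT}, take $\omega=\bar\omega$ and $\Gamma=2$. We have $\epsilon_1\le K$, and each regular index divides $\epsilon_k$ by at least $4$. Thus
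$$j\le2+N_0+\log\big(1+9ne^{K+1}(N_0+2)K/t\big)\le\log(1/\delta)+C'(n+K),$$
where $C'$ depends only on $\bar\omega$. Hence \eqref{eq:LAYER} applies with $a=2n$ and $b=C(n+K)$. The theorem follows because $f-f_\ast=r^2/2$.
\end{proof}

\subsection*{Remarks}
\begin{enumerate}
\item For classical BFGS with $mI\preceq G\preceq MI$ everywhere, \cite[Theorem 4.1]{JJM} states that
$$\frac{f(x_{k+1})-f_\ast}{f(x_1)-f_\ast}\le\Big(1-2\alpha(1-\beta)\frac mMe^{-\Psi(B_1/M)/k}\Big)^k.$$
Splitting $\sum\epsilon_k$ at $k=\Psi(B_1/M)$ gives
$$k_0=O\big(n+\Psi(G_\ast^{-1/2}B_1G_\ast^{-1/2})+\epsilon_1\Psi(B_1/M)+\epsilon_1M/m\big),$$
with a constant depending only on $\alpha,\beta$. Apart from the term $n$, this is the starting moment of the superlinear rate in \cite{JJM}.
\item Theorem~\ref{EXPLICIT} gives relative accuracy $\varepsilon$ as soon as $k\ge k_0+\sqrt{2n\log(1/\varepsilon)}$. For a fixed problem, the earlier bounds require order $\log(1/\varepsilon)/\log\log(1/\varepsilon)$ steps.
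\end{enumerate}

\section{A Lower Bound for Classical BFGS}\label{sec:LOWER}

In this section we show that the constant $\log2$ in Theorem~\ref{RATE} is exact for $n=2$, and cannot be replaced by $\log(9/4)<1.17\log2$ for any $n$. We use $f(x)=\frac12\|x\|^2$, on which the three methods coincide when $q=1$. Powell \cite{POW86} studied this iteration with unit steps in two variables.

\begin{THM}\label{LOWER}
For every $n\ge2$ there is a run of BFGS on $\frac12\|x\|^2$, with all step sizes equal to $1$, such that
$$\lim_{k\to\infty}\frac{\log\|x_k\|}{k^2}=\frac{\log\rho}2,\qquad\text{where }\ \frac49<\rho^{n-1}\le\frac12.$$
For $n=2$ we have $\rho=\frac12$.
\end{THM}

With unit steps the iteration is
\begin{equation}\label{eq:ITER}
x_{k+1}=-E_kx_k,\qquad E_{k+1}=Q_kE_kQ_k,\qquad\ker Q_k=\opn{span}\{(I+E_k)x_k\}.
\end{equation}
When $E_k$ is small, $(I+E_k)x_k$ is close to $x_k$. The next lemma, proved in Appendix~\ref{appdx}, gives a self-similar solution of the limiting iteration.

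\begin{LMA}\label{SELF}
There are a number $\rho$ as in Theorem~\ref{LOWER}, a symmetric $n\times n$ matrix $A$, a unit vector $u$ with $Au\ne0$, and an orthogonal matrix $U$ such that
$$(I-uu^T)A(I-uu^T)=\rho\,UAU^T,\qquad Au/\|Au\|=Uu,\qquad(u^TUu)^2=\rho^{n-1}.$$
\end{LMA}

\begin{proof}[Proof of Theorem~\ref{LOWER}]
We use the Lyapunov-Perron method. For $y=(A',u')$ near $y_\ast=(A,u)$, with $A'$ symmetric, and for $\varepsilon$ near $0$, let $Q$ be the projection with kernel spanned by $(I+\varepsilon A')u'$. Define
$$T(y,\varepsilon)=\big(\rho^{-1}U^TQA'QU,\ U^TA'u'/\|A'u'\|\big).$$
This map is smooth, and $T(y_\ast,0)=y_\ast$. Let $J=\partial_yT(y_\ast,0)$, and choose $\rho_1\in(\rho,1)$ that is not the modulus of an eigenvalue of $J$.

Consider the Banach space of sequences $(\eta_k)_{k\ge1}$ with norm $\sup_k\rho_1^{-k}\|\eta_k\|$. The equation $\eta_{k+1}-J\eta_k=b_k$ has a bounded solution operator $S$ on this space. It is given by $\sum_{l<k}J^{k-1-l}b_l$ on the spectral subspace for eigenvalues of modulus below $\rho_1$, and by $-\sum_{l\ge k}J^{k-1-l}b_l$ on the complementary spectral subspace. For small $\varepsilon>0$, put
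$$\mathcal N(\eta)_k=T(y_\ast+\eta_k,\varepsilon\rho^k)-y_\ast-J\eta_k.$$
Then $\|\mathcal N(0)\|=O(\varepsilon)$, and $\mathcal N$ has Lipschitz constant $O(\sqrt\varepsilon)$ on the ball of radius $\sqrt\varepsilon$. So $S\mathcal N$ is a contraction of that ball into itself. Its fixed point gives a sequence $y_k=(A_k,u_k)\to y_\ast$ with $y_{k+1}=T(y_k,\varepsilon\rho^k)$.

Set $E_k=\varepsilon\rho^kU^kA_kU^{-k}$, $x_1=Uu_1$, and $x_{k+1}=-E_kx_k$. By induction, $x_k$ is a non-zero multiple of $U^ku_k$, and \eqref{eq:ITER} holds. For small $\varepsilon$, each $I+E_k$ is positive definite, and each unit step is admissible by Lemma~\ref{UNIT}. Finally, $\|x_{k+1}\|/\|x_k\|=\varepsilon\rho^k(\|Au\|+o(1))$, which gives the limit.
\end{proof}

\section{Multi-Step Quadratic Convergence of Block BFGS}\label{sec:QUAD}

In this section we show that two steps per block already give a doubly exponential rate, which Theorem~\ref{LOWER} rules out for $q=1$.

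\begin{THM}\label{QUAD}
Let $q\ge2$.
\begin{enumerate}
\item For the unfiltered method, with $\nu=\lceil(n-1)/(q-1)\rceil$,
$$\|\ux x{k+\nu}2-x_\ast\|=O(\|x_k-x_\ast\|^2).$$
\item For the filtered method with $\tau<m_\ast\min\{w_\ast,\frac1{100}\}$,
$$\|x_{k+n^2}-x_\ast\|=O(\|x_k-x_\ast\|^2).$$
\end{enumerate}
Consequently $\|x_k-x_\ast\|\le\exp(-c\,2^{k/N})$ for some $c>0$ and all large $k$, where $N=\nu+1$ or $N=n^2$ respectively.
\end{THM}

The reason is that every step of a block except the first lies almost in the range of $E_k$. Compressing away such steps lowers the numerical rank of $E_k$. The next lemma makes this quantitative.

\begin{LMA}\label{RANK}
Let $E$ be symmetric, $Q$ a projection, and $W,Z\in\RR^{n\times p}$ with $QW=0$. Let $\delta=\min_{\|c\|=1}\|Wc\|$. Then for $j\ge1$,
$$\delta\,\sigma_j(QEQ)\le3\|E\|\Delta,\qquad\text{where }\ \Delta=\sigma_{j+p}(E)\|Z\|+\|W-EZ\|.$$
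\end{LMA}
\begin{proof}
We may assume $\delta>2\Delta$. Put $\sigma=\sigma_{j+p}(E)$, and choose $\hat E$ of rank at most $j+p-1$ with $\|E-\hat E\|=\sigma$. Then $\|W-\hat EZ\|\le\Delta$, so $\|\hat EZc\|\ge\delta\|c\|/2$ and $\|Q\hat EZc\|\le\Delta\|c\|$ for all $c$. Hence the projection $\Pi$ onto the range of $\hat EZ$ has rank $p$, and $\|Q\Pi\|\le2\Delta/\delta$. This range lies in that of $\hat E$, so $(I-\Pi)\hat E$ has rank at most $j-1$. Taking $\hat E$ to be a spectral truncation of $E$, we have $\|\hat E\|\le\|E\|$, and therefore
$$\sigma_j(QEQ)\le\|QE-Q(I-\Pi)\hat E\|\le\sigma+2\|E\|\Delta/\delta.$$
Finally, $\delta\sigma\le(\|E\|\|Z\|+\|W-EZ\|)\sigma\le\|E\|\Delta$.
\end{proof}

Write $e_k=\|x_k\|$. In both cases of Theorem~\ref{QUAD}, Theorem~\ref{ALL} applies. So for large $k$ the errors decrease at each step, all step sizes are $1$, and by \eqref{eq:COMP},
\begin{equation}\label{eq:LIN}
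\ux xk{i+1}=-E_k\ux xki+O(e_k^2),\qquad\ux ski=-H_k\ux xki+O(e_k^2).
\end{equation}
Lemma~\ref{COMPRESS} gives
\begin{equation}\label{eq:NULL}
\|F_{k-1}\|=O(e_k),\qquad\sigma_n(E_k)\le\|E_kP_{k-1}\|=O(e_k).
\end{equation}

Lemma~\ref{RANK} is weak when the steps are nearly dependent. In that case, however, the new error lies almost in $\cD_k$, where $H_{k+1}$ is accurate.

\begin{LMA}\label{DEPEND}
For the unfiltered method, let $W_k=[\ux sk2\cdots\ux skq]$ and $\delta_k=\min_{\|c\|=1}\|W_kc\|$. Then $\|Q_kx_{k+1}\|=O(\delta_k+e_k^2)$.
\end{LMA}
\begin{proof}
Let $x=\ux xk2$ and $H=H_k$. By \eqref{eq:LIN},
\begin{equation}\label{eq:KRYLOV}
\ux sk{i+2}=-H(I-H)^ix+O(e_k^2)\qquad(0\le i\le q-2).
\end{equation}
Thus $\|p(H)x\|=O(\delta_k+e_k^2)$ for a polynomial $p(h)=\sum_{i=0}^{q-2}c_i(1-h)^i$ with $\|c\|=1$. Fix $\gamma>0$ with $H_k\succeq2\gamma I$ for all $k$. Factor $p=b\,p_1p_2$, where $b$ is a scalar, $p_1$ is monic with all roots in $|h|\le\gamma$, and $p_2(0)=1$ with all roots in $|h|>\gamma$. The coefficients of $p_1$ and $p_2$ are bounded in terms of $q$ and $\gamma$, so $|b|$ is bounded away from zero. Also $p_1(H)^{-1}$ is bounded. Hence $\|p_2(H)x\|=O(\delta_k+e_k^2)$.

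Since $p_2(0)=1$, the vector $x-p_2(H)x$ is a combination, with bounded coefficients, of the vectors $H(I-H)^ix$ in \eqref{eq:KRYLOV}. It is therefore within $O(e_k^2)$ of $\cD_k$. The lemma follows because $Q_kx_{k+1}=Q_kx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{QUAD}(1)]
Let $y_k=Q_{k-1}x_k$. By \eqref{eq:LIN} and \eqref{eq:NULL},
\begin{equation}\label{eq:SECOND}
\ux xk2=-E_ky_k+O(e_k^2).
\end{equation}
With \eqref{eq:KRYLOV}, this gives $W_k=E_kZ_k+O(e_k^2)$ for a matrix with $\|Z_k\|=O(\|y_k\|)$. Using $\|y_{k+1}\|\|F_k\|=O(e_k^2)$ and Lemma~\ref{DEPEND}, and then Lemma~\ref{RANK} with $p=q-1$, we obtain
\begin{align*}
\|y_{k+1}\|\sigma_j(E_{k+1})&=O\big(\delta_k\sigma_j(Q_kE_kQ_k)+e_k^2\big)\\
&=O\big(\|y_k\|\sigma_{j+q-1}(E_k)+e_k^2\big).
\end{align*}
Apply this $\nu$ times. Since $1+\nu(q-1)\ge n$, \eqref{eq:NULL} gives
$$\|y_{k+\nu}\|\|E_{k+\nu}\|=O(e_k\sigma_n(E_k)+e_k^2)=O(e_k^2).$$
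Now use \eqref{eq:SECOND} in block $k+\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{QUAD}(2)]
Call a block \emph{thin} if only its first step is kept. If a late block $l$ is not thin, it keeps a step $s=\ux sli$ with $i\ge2$. By \eqref{eq:LIN}, $s=E_lz+O(e_l^2)$ with $\|z\|=O(e_l)$, and by Theorem~\ref{ALL}, $e_{l+1}=O(\|s\|)$. Lemma~\ref{RANK} with $W=s$ gives
$$e_{l+1}\sigma_j(E_{l+1})=O(e_l\sigma_{j+1}(E_l)+e_l^2).$$
For a thin block, the same bound holds with $\sigma_j$ on the right, by Lemma~\ref{COMPRESS}. Suppose that at least $n-1$ of the blocks $k,\dots,k+n^2-2$ are not thin. Then these bounds and \eqref{eq:NULL} give $e_l\|E_l\|=O(e_k^2)$ for $l=k+n^2-1$, and so $e_{k+n^2}=O(e_k^2)$ by \eqref{eq:LIN}.

Assume now that $e_{k+n^2}/e_k^2\to\infty$ along a subsequence, and take $k$ large in that subsequence. Since $n^2-1=(n-1)(n+1)$, the blocks just listed must include $n+1$ consecutive thin blocks $l_0,\dots,l_0+n$. We will find $n+1$ distinct eigenvalues of $E_{l_0}$.

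For these blocks, put $u_l=x_l/e_l$ and $\theta_l=\|E_lu_l\|$. Each iterate $x$ from $x_k$ to $x_{k+n^2}$ has $e_k^2=o(\|x\|)$. Hence
\begin{equation}\label{eq:REL}
E_l\ux xli=-\ux xl{i+1}+o(\|\ux xl{i+1}\|),\qquad e_k=o(\theta_l).
\end{equation}
Also $\ux sli=-\ux xli+o(\|\ux xli\|)$. By (T3) and $\tau<m_\ast/100$, the lines spanned by $E_lu_l$ and by $\ux xlq$ therefore make angles at most $\phi=\arcsin(0.1)$ with the line spanned by $u_l$. In particular, $\|E_lu_l\mp\theta_lu_l\|\le0.11\theta_l$ for one choice of sign. Thus $E_l$ has an eigenvalue whose modulus is within $0.11\theta_l$ of $\theta_l$.

Since $q\ge2$, \eqref{eq:REL} and Theorem~\ref{ALL} give $\|E_l\ux xl2\|=o(\|\ux xl2\|)=o(\theta_le_l)$. The space $\cD_l$ is spanned by $\ux xl2-x_l$, so $\|E_lP_l\|=(1+o(1))\theta_l$. Consequently
\begin{equation}\label{eq:MOVE}
\|E_{l+1}-E_l\|\le2\|E_lP_l\|+\|F_l\|\le2.1\,\theta_l.
\end{equation}

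We claim that $\theta_{l+1}\ge7\theta_l$ for $l_0\le l<l_0+n$. By \eqref{eq:NULL} and \eqref{eq:REL},
$$|u_l^TE_{l+1}u_{l+1}|\le\|P_lE_{l+1}\|+\|Q_lu_l\|\theta_{l+1}=o(\theta_{l+1}).$$
The angle bound in block $l+1$ then gives $|u_l^Tu_{l+1}|\le0.1+o(1)$. Let $v=\ux xlq/\|\ux xlq\|$ and $\theta'=\|E_lv\|$, so that $E_lv=-\theta'(u_{l+1}+o(1))$. By the symmetry of $E_l$ and $\cos2\phi=0.98$,
$$0.98\,\theta_l\le|v^TE_lu_l|=|u_l^TE_lv|\le(0.1+o(1))\theta'.$$
Hence $\|E_lu_{l+1}\|\ge|u_{l+1}^TE_lv|=(1+o(1))\theta'\ge9.5\,\theta_l$, and the claim follows from \eqref{eq:MOVE}.

Summing \eqref{eq:MOVE} now gives $\|E_l-E_{l_0}\|\le0.35\,\theta_l$. By Weyl's inequality, $E_{l_0}$ has an eigenvalue with modulus in $[0.5\,\theta_l,1.5\,\theta_l]$ for each $l=l_0,\dots,l_0+n$. These $n+1$ intervals are disjoint, a contradiction.
\end{proof}

\subsection*{Remark}
Some restriction on $\tau$ is necessary in part (2). In the run of Theorem~\ref{LOWER} with $n=2$, the matrix $E_k$ has rank one for $k\ge2$, its norm is of order $2^{-k}$, and the angle between $x_k$ and the range of $E_k$ tends to $\pi/4$. Start the filtered method, with any $q$ and $\frac12<\tau\le1$, from a late point of this run. All steps of a block after the first lie in the range of $E_k$ and are discarded. The method thus generates the same matrices and, up to sign, the same directions $x_k/\|x_k\|$. Its error satisfies $\log\|x_k\|\sim-\frac12qk^2\log2$.

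\section{Concluding Remarks}

With Armijo-Wolfe line searches, the worst-case asymptotic rate of classical BFGS is $\exp(-\Theta(k^2/n))$. Block BFGS always attains this rate per block, and it converges doubly exponentially once $q\ge2$ and the filter is mild. Three questions remain open. For $n\ge3$ we have only located the optimal constant of Theorem~\ref{RATE} in $[\log2,\log(9/4))$. We do not know the exact $R$-order for $q\ge2$. Finally, we have not optimized the numbers $n^2$ and $\frac1{100}$ in Theorem~\ref{QUAD}.

\appendix
\section{Construction of the Self-Similar Solution}\label{appdx}

We prove Lemma~\ref{SELF}. To a symmetric matrix $A$ and a unit vector $u$, associate the rational function $a(z)=u^TRu$, where $R=(I-A/z)^{-1}$. The poles of $a(z)/z$ are eigenvalues of $A$, and the residues are the squared norms of the corresponding components of $u$. If there are $n$ distinct poles, then $a$ determines $(A,u)$ up to an orthogonal change of basis.

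Let $\theta=\|Au\|$, $u^+=Au/\theta$, $c=u^Tu^+$, and $A^+=(I-uu^T)A(I-uu^T)$. Let $a^+$ be the function associated with $(A^+,u^+)$, and put $\zeta=z/\theta$. From $RA=z(R-I)$ we get $u^TRu^+=\zeta(a-1)$ and $(u^+)^TRu^+=\zeta^2(a-1)-c\zeta$. The inversion formula \eqref{eq:SCHUR}, with $-1/z$ in place of $\ii/t$, then gives
\begin{equation}\label{eq:APLUS}
a^+(z)=c^2-c\zeta+\zeta^2-\zeta^2/a(z).
\end{equation}
It suffices to find a pair with $n$ distinct poles for which $a^+(z)=a(z/\rho)$ and $c^2=\rho^{n-1}$.

\subsection*{The eigenvalues}
We use an equilibrium argument of Stieltjes type. Fix $\rho=e^{-h}\in(0,1)$, and for $|y|>h$ let
$$\psi(y)=\log\frac{\sinh((y+h)/2)}{\sinh((y-h)/2)}.$$
This function is odd. On $(h,\infty)$ it is positive and decreasing, and it tends to $+\infty$ integrably as $y\downarrow h$. Hence
$$V(y)=\sum_{j=1}^{n-1}y_j^2-\sum_{j<l}\int_h^{y_j-y_l}\psi$$
is continuous, strictly convex, and coercive on the set where $y_j-y_{j+1}\ge h$ for all $j$. At a boundary point its derivative toward an interior point is $-\infty$, so its unique minimizer is interior. The Hessian is positive definite, so the minimizer depends continuously on $\rho$ by the implicit function theorem. It satisfies $2y_j=\sum_{l\ne j}\psi(y_j-y_l)$. In terms of $\xi_j=e^{y_j}$, we have $\xi_{j+1}<\rho\xi_j$ and
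\begin{equation}\label{eq:EQUIL}
\prod_{l\ne j}\frac{\xi_j-\rho\xi_l}{\rho\xi_j-\xi_l}=\xi_j^2\qquad(1\le j\le n-1).
\end{equation}

Define
$$a(z)=\prod_{j=1}^{n-1}\frac{z-\rho\xi_j}{z-\xi_j},\qquad p=a(0)=\rho^{n-1}.$$
The zeros of $a(z)/z$ strictly interlace its poles $0,\xi_{n-1},\dots,\xi_1$, so its residues are positive. They sum to $1$. Thus $a$ is associated with $A=\opn{Diag}(0,\xi_1,\dots,\xi_{n-1})$ and the unit vector $u$ whose entries are the square roots of the residues. The number $c>0$ is continuous in $\rho$. The component of $u$ in $\ker A$ has squared norm $p$, so $c^2\le1-p$, with equality if $n=2$.

\subsection*{The choice of $\rho$}
The functions $a(z/\rho)$ and $-z^2/a(z)$ have simple poles at the points $\rho\xi_j$ and no other finite poles. By \eqref{eq:EQUIL}, the ratio of their residues at $\rho\xi_j$ is
$$\frac{\prod_l(\rho\xi_j-\rho^2\xi_l)}{-\rho^2\xi_j^2\prod_l(\rho\xi_j-\xi_l)}=\rho^{n-3},$$
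which does not depend on $j$. Both $a(z/\rho)$ and $a^+(z)$ tend to $1$ at infinity. By \eqref{eq:APLUS}, it follows that
\begin{equation}\label{eq:KAPPA}
a(z/\rho)-1=\kappa\,(a^+(z)-1),\qquad\kappa=\frac{1-p}{1-c^2},
\end{equation}
where $\kappa$ is found by setting $z=0$. So it remains to choose $\rho$ with $c^2=p$.

At $p=\frac12$ we have $c^2\le p$, with equality if $n=2$. Now let $p=\frac49$. Equations \eqref{eq:APLUS} and \eqref{eq:KAPPA} give
$$a(z/\rho)+\kappa\zeta^2/a(z)=p-\kappa c\zeta+\kappa\zeta^2.$$
Choose $z<0$ with $\sqrt\kappa\,\zeta=-\frac23$. Each factor of $a$ is positive and increases with $|z|$ on the negative axis, so $a(z/\rho)>a(z)>0$. By the AM-GM inequality, the left side exceeds $\frac43$. The right side equals $\frac89+\frac23\sqrt\kappa\,c$. Hence $\kappa c^2>\frac49$, which is equivalent to $c^2>\frac49=p$.

By continuity, $c^2=p$ for some $p\in(\frac49,\frac12]$, and we may take $p=\frac12$ when $n=2$. This proves Lemma~\ref{SELF}. \qed

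\end{document}
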